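\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\hu}{\widehat{\mathbf{u}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\widetilde{\mathbf{h}}}

\numberwithin{equation}{section}

\begin{document}

\title[Alternating sign triangles]{A short proof of the refined enumeration of alternating sign triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrend conjectured, and Fischer proved, that a certain statistic $\rho$ on alternating sign triangles (ASTs) of order $n$ is distributed like the position of the $1$ in the first row of an $n\times n$ alternating sign matrix (ASM). We give a short, self-contained proof. We attach six-vertex weights to ASTs so that a boundary parameter records $\rho$, and we show that the resulting partition function is an ASM partition function in which this parameter belongs to the first row. The two functions satisfy the same recursion, and neither has to be evaluated. No operator formula, constant term identity, determinant or plane partition is involved.
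\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign triangle} (AST) of order $n$ consists of entries $T_{i,j}\in\{0,1,-1\}$, where $1\le i\le n$ and $i\le j\le 2n-i$, arranged in $n$ centered rows. When zeros are ignored, every row must read $1,-1,1,\ldots,-1,1$, and every column must read $1,-1,1,\ldots$ from the top, stopping anywhere or being empty. Here is an AST of order $4$.
$$
\begin{array}{rrrrrrr}
0&1&0&0&0&0&0\\
 &0&0&1&0&0& \\
 & &1&-1&1& & \\
 & & &1& & &
\end{array}
$$
An \emph{alternating sign matrix} (ASM) is a square matrix in which both the rows and the columns obey the rule for the rows of an AST. Ayyer, Behrend and Fischer \cite{ABF} introduced ASTs and proved that those of order $n$ are equinumerous with $n\times n$ ASMs.

A column of an AST has sum $0$ or $1$. A column with sum $1$ is called a \emph{$1$-column}, and more precisely a \emph{$11$-column} or a \emph{$10$-column} according as it ends in $1$ or in $0$. The entries add up to $n$ and the central column ends in $1$, so there are exactly $n-1$ non-central $1$-columns. Behrend's statistic is
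\begin{align*}
\rho(T)=1&+\#\{\text{$11$-columns left of the center}\}\\
&+\#\{\text{$10$-columns right of the center}\}.
\end{align*}
The example has $\rho=2$. The following theorem was conjectured by Behrend and proved by Fischer \cite[Theorem~1]{Fis}.

\begin{theo}
\label{refined}
For $1\le r\le n$, the ASTs $T$ of order $n$ with $\rho(T)=r$ are equinumerous with the $n\times n$ ASMs whose first row has its $1$ in column $r$.
\end{theo}

The proof in \cite{Fis} combines the operator formula for truncated monotone triangles with a rotation identity to count ASTs with prescribed $1$-columns. Two antisymmetrizer identities and non-intersecting lattice paths then lead to totally symmetric self-complementary plane partitions, and a theorem of Fonseca and Zinn-Justin \cite{FZJ} leads from there to ASMs. Later refined enumerations of ASTs and their relatives \cite{FisTrap,Hoe,Gan1,Gan2} also rest on the operator formula. We use none of these results, and we do not reprove the formula for prescribed $1$-columns.

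Instead we compare ASTs with ASMs directly in the six-vertex model, an approach that is described in \cite{Fis} as apparently unable to reach the refinements obtained there. The closest earlier work is \cite{ABF}. There an AST is embedded in a larger symmetric ASM, and the partition function is evaluated as a determinant. The boundary weights sit on the diagonals of the larger matrix, where they see only the column sums of the AST. We put boundary weights on the outermost entries of the AST itself, so that $10$-columns and $11$-columns can be told apart. For a suitable one-parameter family of such weights, the partition function is \emph{equal} to an ASM partition function (Theorem~\ref{partition}). Theorem~\ref{refined} is a specialization of this identity.

The tools are borrowed. Lemmas~\ref{ybe} and~\ref{korepin} are classical \cite{Bax,Kor}. Kuperberg \cite{Kup1} applied them to ASMs, and Zeilberger \cite{Zei} kept one parameter free to record the position of a boundary $1$. Lemma~\ref{reflection} is the reflection equation \cite{Che,Skl} for a triangular case of its general solution \cite{dVGR}, and we apply it in the manner of \cite{Kup2}. Interpolation in the parameter of the central column, by a recursion of the shape \eqref{recZ}, comes from \cite{BFK,ABF}. All statements we need are proved below. A six-vertex treatment of alternating sign trapezoids by Behrend and Fischer, concerning other statistics, is announced in \cite{FisTrap}.

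\section{Preliminaries: the six-vertex model}

Fix $0<\eta<\pi/2$ and put
$$
a(z)=\sin(\eta+z),\qquad b(z)=\sin(\eta-z),\qquad c=\sin 2\eta .
$$
All parameters are real. All functions that occur are continuous, so it suffices to prove identities for generic parameters. The only fact from trigonometry that we need for the local computations is
\begin{equation}
\label{trig}
\sin(\alpha+\beta)\sin(\beta+\gamma)=\sin\alpha\,\sin\gamma+\sin\beta\,\sin(\alpha+\beta+\gamma).
\end{equation}

Each entry of an ASM or AST has four \emph{labels}. The top and bottom labels are the partial sums of its column just before and just after the entry. The left and right labels are the corresponding partial sums of its row. Thus neighboring entries share a label, and all rows and columns begin with the label $0$. The defining conditions say precisely that all labels lie in $\{0,1\}$ and that each row, and for an ASM also each column, ends with the label $1$.

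We give each row and each column a parameter. An entry whose two parameters have sum $z$ is weighted as follows.
\begin{equation}
\label{weights}
\begin{array}{l|cccccc}
\text{entry} & 1&-1&0&0&0&0\\
\text{top, left} & 00&11&00&11&01&10\\
\text{bottom, right} & 11&00&00&11&01&10\\ \hline
\text{weight} & c&c&b(z)&b(z)&a(z)&a(z)
\end{array}
\end{equation}
The weight of an array is the product of the weights of its entries. The weights \eqref{weights} are invariant under transposition, and under complementing all four labels. Reversing a row with sum $1$ complements its horizontal labels and so interchanges $a$ and $b$. Since $a(-z)=b(z)$, the weights are also invariant under \emph{mirroring}, by which we mean reversing all rows and negating all parameters.

Given two parameters $u,v$, we write $X'$ for the result of interchanging $u$ and $v$ in an expression $X$. Pairs of labels are ordered as $00,01,10,11$. Put $s=\sin(v-u)$, $d=\sin(2\eta+v-u)$ and
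$$
R=R(v-u)=\begin{pmatrix} d&0&0&0\\ 0&c&-s&0\\ 0&-s&c&0\\ 0&0&0&d\end{pmatrix}.
$$
This matrix is symmetric and invariant under complementing all labels.

Consider two consecutive entries in a column with parameter $y$, where the upper row has parameter $u$ and the lower row has parameter $v$. Fix the label $\varepsilon$ above them and the label $\delta$ below them. Let $L_{\varepsilon\delta}$ be the $4\times4$ matrix of their joint weights, with rows indexed by the two left labels and columns by the two right labels. Impossible labellings have weight $0$.

\begin{lem}[Yang--Baxter equation]
\label{ybe}
We have $L_{\varepsilon\delta}R=RL_{\varepsilon\delta}'$.
\end{lem}

\begin{proof}
By complementation we may assume $\varepsilon=0$. With $a=a(u+y)$ and $b=b(u+y)$,
$$
L_{00}=\begin{pmatrix} bb'&0&0&0\\ 0&ba'&c^2&0\\ 0&0&ab'&0\\ 0&0&0&aa'\end{pmatrix},
\qquad
L_{01}=c\begin{pmatrix} 0&b&a'&0\\ 0&0&0&b'\\ 0&0&0&a\\ 0&0&0&0\end{pmatrix}.
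$$
Multiplying out, the claim amounts to the following three cases of \eqref{trig}.
\begin{align*}
a'b&=ab'+sc, & (\alpha,\beta,\gamma)&=(\eta+u+y,\ v-u,\ \eta-v-y),\\
ca'&=sb+da, & (\alpha,\beta,\gamma)&=(\eta-u-y,\ \eta+u+y,\ v-u),\\
cb&=sa'+db', & (\alpha,\beta,\gamma)&=(\eta+v+y,\ \eta-v-y,\ v-u).\qedhere
\end{align*}
\end{proof}

Let $M_n(x_1,\ldots,x_n;y_1,\ldots,y_n)$ be the total weight of all $n\times n$ ASMs, with row parameters $x_i$ and column parameters $y_j$.

\begin{lem}[Korepin]
\label{korepin}
The function $M_n$ is symmetric in the $x_i$, symmetric in the $y_j$, and invariant under negating all parameters. If $n\ge2$ and $x_1+y_1=\eta$, then
\begin{equation}
\label{recM}
M_n=c\prod_{j=2}^n a(x_1+y_j)\,a(x_j+y_1)\cdot M_{n-1}(x_2,\ldots,x_n;y_2,\ldots,y_n).
\end{equation}
\end{lem}

\begin{proof}
Fix the labels above and below two adjacent rows with parameters $u,v$. The weight of these rows is the $(00,11)$-entry of a product $P$ of matrices $L_{\varepsilon\delta}$. Lemma~\ref{ybe} gives $PR=RP'$, hence $dP_{00,11}=dP'_{00,11}$. This proves the symmetry in the $x_i$. Transposing gives the symmetry in the $y_j$, and mirroring then gives the invariance under negation.

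If $x_1+y_1=\eta$, then $b(x_1+y_1)=0$, so only ASMs with top left entry $1$ contribute. The other entries in their first row and first column are zeros with weights of type $a$, and this gives \eqref{recM}.
\end{proof}

\section{Application of the six-vertex model to ASTs}

Let $n=m+1$ and $\bu=(u_1,\ldots,u_m)$. For $i\le m$, we give the parameter $u_i$ to row $i$ of an AST and to the two columns that end in this row. The central column has the parameter $w$. For $n=4$ the arrangement is as follows.
$$
\begin{array}{c|ccccccc}
 &u_1&u_2&u_3&w&u_3&u_2&u_1\\ \hline
u_1&\circ&\bullet&\bullet&\bullet&\bullet&\bullet&\circ\\
u_2&&\circ&\bullet&\bullet&\bullet&\circ&\\
u_3&&&\circ&\bullet&\circ&&\\
&&&&1&&&
\end{array}
$$
The inner entries $\bullet$ have the weights \eqref{weights}, and the bottom entry has weight $c$. The weight of a boundary entry $\circ$ involves one further parameter $x$ and depends on the type of the column that it ends. On the left boundary, in a row with parameter $u$, it is given by the following table.
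\begin{equation}
\label{boundary}
\begin{array}{l|c|l}
\text{type of column}&\text{top, right}&\text{weight}\\ \hline
\text{sum $0$}&00&k(u)=\sin(\eta-2u)\\
\text{$11$-column}&01&f(u)=\sin(2\eta-u+x)\\
\text{$10$-column}&10&g(u)=\sin(\eta+u+x)
\end{array}
\end{equation}
On the right boundary, each type of column has the same weight with $u,x$ replaced by $-u,-x$. Let $Z_m(\bu;w,x)$ be the total weight of all ASTs of order $m+1$. By mirroring,
\begin{equation}
\label{mirror}
Z_m(\bu;w,x)=Z_m(-\bu;-w,-x).
\end{equation}

\begin{theo}
\label{partition}
For all $m\ge0$,
$$
Z_m(\bu;w,x)=M_{m+1}(x,u_1,\ldots,u_m;\,w,u_1,\ldots,u_m).
$$
\end{theo}

The proof is in Section~\ref{proofs}. In this section we show that $Z_m$ has properties parallel to those in Lemma~\ref{korepin}.

We cut the first $m$ rows of an AST on both sides of the central column. For $\bh\in\{0,1\}^m$, let $\Phi(\bu)_{\bh}$ be the total weight of the left halves whose rows end with the labels $\bh$. Let $\Psi(\bu)_{\bh}$ be the total weight of the right halves whose rows begin with the labels $\bh$ (and end with the label $1$). Let $D(\bu;w)$ be the matrix of weights of the first $m$ central entries, with rows indexed by their left labels and columns by their right labels. The label below these entries is $0$, because the bottom entry of an AST is $1$. Viewing $\Phi$ as a row vector and $\Psi$ as a column vector, we have
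\begin{equation}
\label{cut}
Z_m(\bu;w,x)=c\,\Phi(\bu)\,D(\bu;w)\,\Psi(\bu).
\end{equation}

Consider the three entries in positions $(i,i)$, $(i,i+1)$, $(i+1,i+1)$ of a left half, and put $u=u_i$, $v=u_{i+1}$. Let $C$ be the $4\times4$ matrix of their joint weights. Its rows are indexed by the two labels above this corner, and its columns by the two labels to the right of it.

\begin{lem}[Reflection equation]
\label{reflection}
We have $CR=RC'$.
\end{lem}

\begin{proof}
Write $a=a(u+v)$, $b=b(u+v)$, and $k,f,g$ for $k(u),f(u),g(u)$. From \eqref{weights} and \eqref{boundary} we read off
$$
C=\begin{pmatrix}
bkk' & bkf' & ckg'+afk' & aff'\\
akg'+cfk' & cff' & bfg' & 0\\
bgk' & bgf' & cgg' & 0\\
agg' & 0&0&0
\end{pmatrix}.
$$
We use four cases of \eqref{trig}.
\begin{align*}
sa+db&=ck, & (\alpha,\beta,\gamma)&=(\eta+u+v,\ \eta-u-v,\ v-u),\\
bf'-sg'&=fk', & (\alpha,\beta,\gamma)&=(\eta+v+x,\ \eta-2v,\ v-u),\\
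bg'-sf'&=gk', & (\alpha,\beta,\gamma)&=(\eta-2v,\ v-u,\ \eta+u+x),\\
c^2-s^2&=dd', & (\alpha,\beta,\gamma)&=(v-u,\ 2\eta+u-v,\ v-u).
\end{align*}
The matrices $CR$ and $RC'$ agree term by term on the diagonal, in the last row and in the last column. In four of the six other positions, the required equations are
\begin{align*}
(01,10),\ (10,01):&& f\,(bg'-sf')&=g\,(bf'-sg'),\\
(00,01):&& ck\,(bf'-sg')&=fk'\,(sa+db),\\
(10,00):&& ck\,(bg'-sf')&=gk'\,(sa+db),
\end{align*}
and these follow from the first three identities above.

The last two of these equations have the form $cp-sq=dp'$, with $(p,q)=(C_{00,01},C_{00,10})$ and $(p,q)=(C'_{10,00},C'_{01,00})$, respectively. In the same notation, the equations in the remaining positions $(00,10)$ and $(01,00)$ are $cq-sp=dq'$. Interchanging $u$ and $v$ in $cp-sq=dp'$ gives $cp'+sq'=d'p$. Hence
$$
s\,dq'=dd'p-c\,dp'=(c^2-s^2)p-c(cp-sq)=s(cq-sp),
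$$
and we cancel $s$.
\end{proof}

Let $R_i(z)$ be the matrix indexed by $\{0,1\}^m$ that acts as $R(z)$ on the coordinates $i,i+1$ and as the identity on the others.

\begin{lem}
\label{exchange}
Let $1\le i<m$, let $\bu'$ be $\bu$ with $u_i$ and $u_{i+1}$ interchanged, and put $z=u_{i+1}-u_i$. Then
$$
\Phi(\bu)\,R_i(z)=\sin(2\eta+z)\,\Phi(\bu').
$$
\end{lem}

\begin{proof}
The parameters $u=u_i$ and $v=u_{i+1}$ occur only in the hook formed by columns $i,i+1$ and rows $i,i+1$ of the left half. Fix the labels of all entries outside the hook, and all $h_j$ with $j\ne i,i+1$. Going down the two columns, around the corner and along the two rows, we find that the weight of the hook, as a row vector indexed by $(h_i,h_{i+1})$, is
$$
(1,0,0,0)\;L^{(1)}\cdots L^{(i-1)}\;C\;L^{(i+2)}\cdots L^{(m)}.
$$
Here each $L^{(j)}$ is one of the matrices $L_{\varepsilon\delta}$ with $y=u_j$; for $j<i$ this uses the invariance of \eqref{weights} under transposition. Multiply by $R$ on the right and move $R$ to the left, using Lemmas~\ref{ybe} and~\ref{reflection}. This interchanges $u$ and $v$ in every factor, and at the end $(1,0,0,0)R=d\,(1,0,0,0)$. Summing over the fixed labels gives the claim.
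\end{proof}

\begin{lem}
\label{recursion}
The function $Z_m$ is symmetric in $u_1,\ldots,u_m$. If $m\ge1$ and $u_1+w=\eta$, then, with $\hu=(u_2,\ldots,u_m)$,
\begin{equation}
\label{recZ}
Z_m(\bu;w,x)=c\,a(x+w)\prod_{j=2}^m a(u_j+w)\prod_{j=1}^m a(u_1+u_j)\cdot Z_{m-1}(\hu;u_1,x).
\end{equation}
\end{lem}

\begin{proof}
Let $\bu'$ and $z$ be as in Lemma~\ref{exchange}, and write $R_i=R_i(z)$ and $d=\sin(2\eta+z)$. By mirroring, $\Psi(\bu)$ is obtained from $\Phi(-\bu)$ by negating $x$ and complementing all labels. So Lemma~\ref{exchange}, applied to $-\bu'$ and $-x$, gives $R_i\Psi(\bu')=d\,\Psi(\bu)$. Lemma~\ref{ybe} gives $D(\bu;w)R_i=R_iD(\bu';w)$. Therefore
$$
d\,\Phi(\bu)D(\bu;w)\Psi(\bu)=\Phi(\bu)D(\bu;w)R_i\Psi(\bu')=d\,\Phi(\bu')D(\bu';w)\Psi(\bu'),
$$
and the symmetry follows from \eqref{cut}.

Now let $w=\eta-u_1$. The point is that the central column then acts as a product of matrices $R_i$. For its entry in row $j$, denote the left label by $h_j$, the right label by $\widetilde h_j$ and the bottom label by $1-\ell_j$. In particular, $\ell_m=1$.

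In row $1$ we have $b(u_1+w)=0$ and $a(u_1+w)=c$. By \eqref{weights}, the entry there has weight $c$ if $\widetilde h_1=1$ and $\ell_1=h_1$, and weight $0$ otherwise. In row $j\ge2$ we have
$$
a(u_j+w)=\sin(2\eta+u_j-u_1),\qquad b(u_j+w)=-\sin(u_j-u_1).
$$
Comparing the six cases of \eqref{weights} with the six non-zero entries of $R$, we see that the entry there has weight $R(u_j-u_1)_{(\ell_{j-1},h_j),(\widetilde h_j,\ell_j)}$.

Hence only the components of $\Phi(\bu)D(\bu;w)$ with $\widetilde h_1=1$ can be non-zero. For $\bg=(\widetilde h_2,\ldots,\widetilde h_m)$, applying Lemma~\ref{exchange} $m-1$ times gives
\begin{align*}
\bigl(\Phi(\bu)D(\bu;w)\bigr)_{(1,\bg)}
&=c\,\bigl(\Phi(\bu)R_1(u_2-u_1)\cdots R_{m-1}(u_m-u_1)\bigr)_{(\bg,1)}\\
&=c\prod_{j=2}^m a(u_j+w)\cdot\Phi(u_2,\ldots,u_m,u_1)_{(\bg,1)}.
\end{align*}
In a left half counted by the last factor, the single entry in row $m$ is $1$. It has weight $f(u_1)=a(x+w)$ and top label $0$. So the entries above it form a central column with parameter $u_1$, that is,
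$$
\Phi(u_2,\ldots,u_m,u_1)_{(\bg,1)}=a(x+w)\,\bigl(\Phi(\hu)D(\hu;u_1)\bigr)_{\bg}.
$$
Finally, in a right half with $\widetilde h_1=1$ the first row consists of zeros. Their weights are $a(u_1+u_j)$ for $2\le j\le m$, and $\sin(\eta+2u_1)=a(u_1+u_1)$ on the boundary. Thus
$$
\Psi(\bu)_{(1,\bg)}=\prod_{j=1}^m a(u_1+u_j)\cdot\Psi(\hu)_{\bg}.
$$
Inserting the last three formulas into \eqref{cut} gives \eqref{recZ}.
\end{proof}

\section{Proofs of Theorems~\ref{partition} and~\ref{refined}}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{partition}]
We use induction on $m$. For $m=0$ both sides are $c$, so let $m\ge1$.

On either side, $w$ occurs in a single column. This column has $m+1$ entries, and an odd number of them are non-zero. The number of zeros is therefore one of $m,m-2,\ldots$, and each zero contributes a linear form in $\cos w$ and $\sin w$. As $\cos^2w+\sin^2w=1$, both sides can be written as homogeneous polynomials of degree $m$ in $\cos w$ and $\sin w$. So it suffices to compare them at $m+1$ values of $w$ that are distinct modulo $\pi$.

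By Lemma~\ref{korepin}, the right-hand side equals $M_{m+1}(u_1,\ldots,u_m,x;\,w,u_1,\ldots,u_m)$. At $w=\eta-u_1$, the recursions \eqref{recM} and \eqref{recZ} have the same prefactor. They reduce the two sides to
$$
Z_{m-1}(\hu;u_1,x)\qquad\text{and}\qquad M_m(u_2,\ldots,u_m,x;\,u_1,u_2,\ldots,u_m),
$$
which are equal by induction and Lemma~\ref{korepin}.

Both sides are symmetric in $u_1,\ldots,u_m$, so they agree at $w=\eta-u_j$ for every $j$. Both are invariant under negating all parameters, by \eqref{mirror} and Lemma~\ref{korepin}, so they also agree at $w=-\eta-u_j$. For generic $\bu$, these $2m\ge m+1$ values are distinct modulo $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined}]
In Theorem~\ref{partition} take $m=n-1$, $\eta=\pi/3$ and $u_1=\cdots=u_m=w=0$. Then $a(0)=b(0)=k(0)=c$.

In an AST, all entries now have weight $c$, except for those that end the $n-1$ non-central $1$-columns. Since $\sin(2\pi/3\pm x)=\sin(\pi/3\mp x)$, a $11$-column on the left or a $10$-column on the right contributes $b(x)$. A $10$-column on the left or a $11$-column on the right contributes $a(x)$. So an AST $T$ has weight
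$$
c^{\,n^2-n+1}\,b(x)^{\rho(T)-1}a(x)^{n-\rho(T)}.
$$
In an ASM, all entries have weight $c$, except for the $n-1$ zeros in the first row. Those to the left of the $1$ contribute $b(x)$, and those to the right contribute $a(x)$. So an ASM with this $1$ in column $r$ has weight
$$
c^{\,n^2-n+1}\,b(x)^{r-1}a(x)^{n-r}.
$$
Divide both sides of Theorem~\ref{partition} by $c^{\,n^2-n+1}a(x)^{n-1}$. We obtain two polynomials in $t=b(x)/a(x)$ that agree for infinitely many $t$. Their coefficients of $t^{r-1}$ are the two numbers in Theorem~\ref{refined}.
\end{proof}

\section{A refinement by the number of $-1$'s}

The value $\eta=\pi/3$ was needed only in the last step. Leaving $\eta$ free gives a common generalization of Theorem~\ref{refined} (the case $Q=1$) and of \cite[Theorem~1.2]{ABF} (the case $t=1$). Let $\mu$ denote the number of $-1$'s, and let $r(A)$ be the column of the $1$ in the first row of an ASM $A$. For an AST, let $l_{11}$ count the $11$-columns left of the center, and let $r_{11}$ and $r_{10}$ count the $11$-columns and $10$-columns right of the center.

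\begin{cor}
Summing over all ASMs $A$ and all ASTs $T$ of order $n$, we have
$$
\sum_A Q^{\mu(A)}t^{r(A)-1}
=\sum_T Q^{\mu(T)}\left(\frac{Q-1+t}{Q}\right)^{l_{11}(T)}\left(\frac{(Q-1)t+1}{Q}\right)^{r_{11}(T)}t^{\,r_{10}(T)}.
$$
\end{cor}

\begin{proof}
Take $u_1=\cdots=u_m=w=0$ in Theorem~\ref{partition}, and put $\sigma=\sin\eta$, $Q=(c/\sigma)^2=4\cos^2\eta$ and $t=b(x)/a(x)$. Apart from the $n-1$ exceptional entries in the previous proof, zeros have weight $\sigma$ and non-zero entries have weight $c$. The $11$-columns contribute
$$
\sin(2\eta\pm x)=\frac{c}{\sigma}\cdot\frac{(Q-1)\,a(\pm x)+b(\pm x)}{Q},
$$
with the upper sign on the left. Thus each of the $n+2\mu$ non-zero entries of an ASM or AST supplies a factor $c/\sigma$. Dividing by $\sigma^{n^2-n+1}(c/\sigma)^n a(x)^{n-1}$ gives the identity for every $Q\in(0,4)$ and infinitely many $t$, and hence identically.
\end{proof}

\end{document}
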